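# Quantum and Classical Communication Complexity of Permutation-Invariant Functions over Any Alphabet, without Logarithmic Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a partial function of two length-$n$ strings over $q$ symbols that is invariant under simultaneous permutations of the coordinates. We prove that if the histograms of the two strings are fixed, then the randomized and quantum communication complexities satisfy $R(f)\le q^{O(1)}Q(f)^2$, with no dependence on $n$. Arbitrary histograms cost only an additive $O(q\log n)$. The best previous bound loses a multiplicative logarithm of the input length, even for constant $q$. The exponent 2 is optimal, and neither the additive term nor a polynomial dependence on $q$ can be avoided. Up to the same additive term, we also determine $Q(f)$ within a factor $q^{O(1)}$, both by a combinatorial measure and by the logarithm of the approximate $\gamma_2$ norm.

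## 1 Introduction

Large quantum speedups appear to need structure, and symmetry is one way to deny it. In the query model, Aaronson and Ambainis [AA14] and Chailloux [Cha19] showed that permutation symmetry permits only polynomial speedups. The relation is now known to be quadratic [HLYZ26]. Guan, Huang, Yao and Ye [GHYY24] asked the corresponding question for two-party communication.

**Definition 1.1.** A function $f:[q]^n\times[q]^n\to\{-1,1,*\}$, where $q\ge2$ and $*$ means undefined, is *permutation-invariant* (PI) if $f(x^\pi,y^\pi)=f(x,y)$ for every permutation $\pi$ of the coordinates.

Let $R(f)$ be the public-coin randomized communication complexity and $Q(f)$ the quantum communication complexity with prior entanglement, both with error $1/3$. All complexity measures are rounded up to at least 1.

**Conjecture 1.2** (Communication version of the Watrous conjecture [GHYY24]). For fixed $q$, every PI function satisfies $R(f)\le Q(f)^{O(1)}$.

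The main theorem of [GHYY24] gives $R(f)=O(Q(f)^2\log^2n\log\log n+\log n)$ for $q=2$. Huang and Ye [HY26] extended it to every fixed $q$ with a single logarithmic factor. They also noted that the conjecture fails as stated, because any problem on $\log n$ bits can be encoded in the two Hamming weights [GKS16].

We show that such encodings are the only obstruction. Once the players know each other's histograms, the conjecture holds with exponent 2.

### 1.1 Our Contribution

Suppose that $h_A$ histograms of $x$ and $h_B$ histograms of $y$ occur in the domain of $f$. Put $\mathrm{hist}(f)=\lceil\log h_A\rceil+\lceil\log h_B\rceil$. This is $O(q\log n)$ in general and is zero for fixed histograms.

Let $c(f)$ be the logarithm of the approximate $\gamma_2$ norm (Section 2.1). It is known that $c(f)=O(Q(f))$ and $c(f)=O(\log\widetilde{\mathrm{rank}}(f))$. Unless subscripted, all implied constants are absolute.

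**Theorem 1.3.** Every PI function satisfies
$$R(f)\le q^{O(1)}c(f)^2+\mathrm{hist}(f),\qquad Q(f)\le q^{O(1)}c(f)+\mathrm{hist}(f).$$
In particular, $R(f)\le q^{O(1)}Q(f)^2+\mathrm{hist}(f)$.

For fixed $q$ and fixed histograms, this proves Conjecture 1.2. It also proves the randomized and quantum Log-Approximate-Rank Conjectures for this class, with exponents 2 and 1 and no dependence on $n$.

**Theorem 1.4.** For the measure $m^*(f)$ of Definition 2.3, every PI function satisfies
$$q^{-O(1)}m^*(f)\le Q(f)\le q^{O(1)}m^*(f)+O(q\log n),\qquad R(f)\le q^{O(1)}m^*(f)^2+O(q\log n).$$

**Remark 1.5.** Each part of the bound $R(f)\le q^{O(1)}Q(f)^2+\mathrm{hist}(f)$ is needed.

- Set disjointness, padded to have fixed weights, has $R=\Theta(n)$ and $Q=\Theta(\sqrt n)$ [KS92, Raz03, AA05].
- Some binary PI functions have $Q=O_\varepsilon(\log\log n)$ and $R=\Omega_\varepsilon(\log^{1-\varepsilon}n)$ [HY26].
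- Some PI functions with fixed histograms have $Q=O_\varepsilon(\log q)$ and $R=\Omega_\varepsilon(q^{1-\varepsilon})$ [HY26].

We do not determine the best exponent of $q$.

### 1.2 Related Work

Razborov [Raz03] characterized the quantum complexity of total predicates of $|x\wedge y|$ up to a logarithm. That logarithm was studied further in [CCH+20, Sur23]. Ghazi, Kamath and Sudan [GKS16] introduced binary PI functions and described their randomized complexity up to a polynomial and an additive logarithm.

The closest work is [HY26], from which we take several ideas. It views a joint type as a weighted bipartite graph, compares square roots of counts, and moves along fundamental cycles of a heavy spanning tree. It combines factorization norms with the degree bound of Nayak and Wu [NW99]. It also recovers a count from the ratio between the probabilities of sampling one disagreement and of sampling none.

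### 1.3 Proof Techniques

1. **Lower bound.** We cluster the symbols at every scale of weights. Locating a coordinate of scale $2^j$ among the clusters of scale $2^{j+l}$ takes about $l$ bits, and $m^*$ charges for this. A construction in the spirit of pattern matrices [She11] recovers the factor $l$ in the lower bound, with a loss polynomial in $q$.

2. **Upper bound.** We find the clusters with graph sketches [AGM12] and count coordinates with tests that usually stop early. A multilevel estimator [Gil08] removes the bias of these tests. The quantum speedup is a form of variable-time amplitude estimation (compare [Amb12, ARZ26]) based on electrical networks [Bel13]. As in [AA05], the players walk together on a graph of bounded degree. As in [AHL+14], an expander lets them handle a large shared state with constant communication.

3. **Removing $n$.** Finding the scales of the input costs $\log\log n$ bits. We show that changes at distant scales give almost orthogonal operators. A matrix of $\gamma_2$ norm $2^c$ is therefore sensitive only near $2^{O(c+q\log q)}$ scales, and the players can ignore the others.

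### 1.4 Comparison with Previous Work

In the table, $t=\min\{n,Q^2\}$.

| | Alphabet | Upper bound on $R$ | Loss in the characterization of $Q$ |
|---|---|---|---|
| [GHYY24] | $q=2$ | $O(Q^2\log^2n\log\log n+\log n)$ | factor $\log^2n\log\log n$ |
| [HY26] | fixed $q$ | $O_q(t\log(2+n/t))$ | factor $O_q(\log n)$ |
| This work | any $q$ | $q^{O(1)}Q^2+O(q\log n)$ | factor $q^{O(1)}$, additive $O(q\log n)$ |
| This work, fixed histograms | any $q$ | $q^{O(1)}Q^2$ | factor $q^{O(1)}$ |

Our quantum protocols use the prior entanglement allowed in the definition of $Q$. Those of [GHYY24, HY26] do not need it.

### 1.5 Organization

Section 2 gives the definitions. Section 3 proves Theorem 1.4, and Section 4 builds on it to prove Theorem 1.3. Section 5 concludes. Two technical lemmas are proved in the appendices.

## 2 Preliminaries

Logarithms are to base 2, and $\lambda=100q^2$ throughout.

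### 2.1 Tables and the Factorization Norm

A *cell* is an element of $[q]\times[q]$. We view it as an edge of the complete bipartite graph on a set $V$ of $q$ rows and $q$ columns. A *table* $T$ gives each cell $e$ a nonnegative integer weight $T_e$, and we write $T(B)=\sum_{e\in B}T_e$.

The *type* of $(x,y)$ is the table counting the coordinates $t$ with $(x_t,y_t)=e$. Its *margins*, the row and column sums, are the two histograms. A PI function is a function of the type. Tables that we compare always have the same margins.

For a real matrix $P$, let $\gamma_2(P)$ be the minimum of $\max_x\|u_x\|\max_y\|v_y\|$ over all factorizations $P_{xy}=\langle u_x,v_y\rangle$. Define $c(f)$ as the least $c\ge1$ for which some $P$ with entries in $[-1,1]$ and $\gamma_2(P)\le2^c$ is within $2/3$ of $f$ on its domain.

The acceptance probabilities of a $k$-qubit protocol with entanglement have $\gamma_2$ norm $2^{O(k)}$ [LS09]. Also, $\gamma_2(P)\le\sqrt{\operatorname{rank}P}\,\max|P_{xy}|$ [LMSS07]. These give the two bounds on $c(f)$ quoted above, where approximating matrices have entries in $[-1,1]$ as in [GHYY24].

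Fix the margins and let $c\ge1$. A real function $p$ on tables is *$c$-bounded* if $|p|\le1$ and the matrix $p(\mathrm{type}(x,y))$ has $\gamma_2$ norm at most $2^c$. Restricting $P$ to these margins and averaging over permutations gives a $c(f)$-bounded $p$ with
$$|p(T)-p(T')|\ge2/3\quad\text{whenever } f(T)f(T')=-1.\tag{1}$$

Define $(M_Tv)(x)=\mathbb E[v(y)\mid x]$ for a uniform pair $(x,y)$ of type $T$. This is a contraction between the $L^2$ spaces of the uniform distributions on strings with the given histograms. Expanding a factorization coordinatewise and applying Cauchy–Schwarz gives, for $c$-bounded $p$ and complex $\alpha_T$,
$$\Big|\sum_T\alpha_Tp(T)\Big|\le2^c\Big\|\sum_T\alpha_TM_T\Big\|.\tag{2}$$
Conversely, for real unit vectors $u,v$, the function $T\mapsto\langle u,M_Tv\rangle=\mathbb E_\pi u(x^\pi)v(y^\pi)$ is 1-bounded.

### 2.2 Hierarchies and the Measure

A set $U\subseteq V$ is *$w$-connected* in $T$ if the cells inside $U$ of weight at least $w$ connect it.

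**Definition 2.1** (Hierarchy). A hierarchy $\mathcal H$ is a sequence $\mathcal P_0,\mathcal P_1,\dots$ of partitions of $V$, each refining the previous one. It *fits* $T$ if for every $j$:

1. each part of $\mathcal P_j$ is $(2^j/\lambda)$-connected in $T$;
2. each cell joining different parts of $\mathcal P_j$ has weight at most $\lambda2^j$, and has weight 0 if $j=0$.

If $\mathcal H$ fits $T$, then $\mathcal P_j$ consists of singletons for $j\ge j_{\max}=\lceil\log(2\lambda n)\rceil$. The *scale* $j(e)$ of a cell is the largest $j$ for which its ends lie in one part of $\mathcal P_j$. Thus $T_e\le2\lambda2^{j(e)}$. A cell with no scale is *void*. Fewer than $2q$ scales occur.

**Definition 2.2** (Block). Let $l\ge1$, and let $I,J\in\mathcal P_{j+l}$ lie in one part of $\mathcal P_j$ but in different parts of $\mathcal P_{j+1}$. The set of cells with row in $I$ and column in $J$, if nonempty, is a *block* of scale $j$ and depth $l$. Blocks of different depths are regarded as distinct. If $B=B_l\subseteq\dots\subseteq B_1$ are blocks of depths $l,\dots,1$, put
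$$\sigma(B)=\max\Big\{2^j,\ \max_{i<l}\ i^2\,T(B_i)\Big\}.$$

The blocks of any one depth partition the non-void cells.

**Definition 2.3** (Measure $m^*(f)$). Let $\mathcal H$ fit $T$. A table $T'$ is *$K$-close* to $(T,\mathcal H)$ if it vanishes on the void cells and
$$\big|\sqrt{T'(B)}-\sqrt{T(B)}\big|\le\sqrt{\sigma(B)}/K$$
for every block $B$ of depth at most $K$. Let $m^*(f)$ be the least integer $K\ge1$ such that this never happens with $f(T)f(T')=-1$.

A *signed cycle* is a matrix whose entries are alternately $1$ and $-1$ along a simple cycle and are 0 elsewhere. It has zero margins.

A *skeleton* of $(T,\mathcal H)$ is a forest $F$ built as follows. For each $j$ and each $U\in\mathcal P_j$, link the parts of $\mathcal P_{j+1}$ inside $U$ into a tree, using cells of weight at least $2^j/\lambda$. Every part of every $\mathcal P_j$ then spans a subtree of $F$.

For non-void $e\notin F$, let $C^e$ be the signed cycle in $F\cup\{e\}$ with entry 1 at $e$. Its cells have scale at least $j(e)$. Put $C^e=0$ for $e\in F$. A matrix with zero margins that is supported on a forest is zero. Hence every matrix $\Delta$ with zero margins that vanishes on the void cells satisfies
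$$\Delta=\sum_{e\notin F}\Delta_eC^e.\tag{3}$$

## 3 Characterization of the Communication Complexity of Permutation-Invariant Functions

Since $c(f)=O(Q(f))$, Theorem 1.4 follows from the next two theorems.

**Theorem 3.1** (Lower Bound). $m^*(f)\le q^{O(1)}c(f)$.

**Theorem 3.2** (Upper Bound). $Q(f)\le q^{O(1)}m^*(f)+O(q\log n)$ and $R(f)\le q^{O(1)}m^*(f)^2+O(q\log n)$.

### 3.1 Quantum Communication Complexity Lower Bound

**Lemma 3.3.** There is an absolute constant $b$ with the following property. Let $p$ be $c$-bounded, $Z\ge q$ and $K\ge Z^bc$. If $T'$ is $K$-close to $(T,\mathcal H)$, then $|p(T)-p(T')|\le1/Z$.

*Proof of Theorem 3.1.* Apply Lemma 3.3 with $Z=q$ and compare with (1). ∎

To prove Lemma 3.3, we join $T$ to $T'$ by moves along signed cycles. The next lemma, proved in Appendix A, controls one move.

**Lemma 3.4.** There is an absolute constant $a\ge2$ with the following property. Let $p$ be $c$-bounded, $Z\ge q$, $m>0$ and $L\ge1$. Let $X$ and $Y=X+gC$ be tables, where $C$ is a signed cycle with $C_e=1$ and $C_{e^*}=-1$. Suppose that $X_e\le Zm$, and that every cell of $C$ other than $e,e^*$ has weight at least $2^Lm/Z$ in $X$. Then $|p(X)-p(Y)|\le1/Z$ in each of these cases:

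1. $X_{e^*}\le Zm$ and $L\ge a(c+\log Z)$;
2. $X_{e^*}\ge m/Z$ and $|\sqrt{X_e}-\sqrt{Y_e}|\le Z^{-a}\min\{1,L/c\}\sqrt m$.

*Proof of Lemma 3.3.* We make at most $3q^2$ moves and apply Lemma 3.4 to each, with $Z_1=Z^{30}$ in place of $Z$. Put $l^*=\lceil a(c+\log Z_1)\rceil$, and choose $b$ so that $\epsilon:=l^*/K\le Z_1^{-a-1}$. For a block $B$ of depth at most $l^*$, closeness gives
$$T(B)\le w\ \text{ and }\ \sigma(B)\le(l^*)^2w\quad\Longrightarrow\quad|T'(B)-T(B)|\le3\epsilon w.\tag{4}$$
At scale $j$, the hypothesis always holds with $w=2\lambda q^22^j$.

Fix a skeleton $F$. A block contains at most one cell of $F$. Suppose that $e\ne e^*$ lie in a block of scale $j$ and depth $l$, defined by $I,J$. Then $C^e-C^{e^*}$ is the signed cycle formed by $e$, $e^*$ and the paths of $F$ inside $I$ and $J$. The cells on these paths have scale at least $j+l$.

Call the blocks of depth $l^*$ *atoms*. Represent each atom by its cell in $F$ if it has one, and otherwise by any of its cells. Order the atoms with those meeting $F$ first and the rest by decreasing weight in $T$. A block of smaller depth takes the representative of its first atom.

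*Step 1: concentrating the atoms.* In each of $T$ and $T'$, treat the atoms by decreasing scale. Move the weight of each cell $e$ to the representative $e^*$ of its atom along $C^e-C^{e^*}$.

By (4), an atom of scale $j$ has weight at most $4\lambda q^22^j$ when it is treated. Just after its own atom is treated, a cell of $F$ of scale $j$ has weight at least $(1/\lambda-6\epsilon\lambda q^2)2^j$. Later moves change it by at most $4\lambda q^42^{j-l^*}$ in total, so it keeps weight at least $2^j/(2\lambda)$. Thus case 1 applies to every move of scale $j$, with $m=2^j$ and $L=l^*$.

Call the resulting tables $\bar T$ and $\bar T'$. Outside $F$, a representative carries the original weight of its atom, and all other cells are zero.

*Step 2: decomposing $\bar T'-\bar T$.* Call a block $A$ of depth $l<l^*$ a *record* if $l^2T(A)>\sigma(A)$. For a representative $e\notin F$, let $B(e)$ be the record or atom of least depth that $e$ represents. Put $g_e=T'(B(e))-T(B(e))$.

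- If some record lies strictly above $B(e)$, let $A$ be the nearest one. Let $e^*$ be its representative, $L$ its depth, $m=T(A)$ and $D^e=C^e-C^{e^*}$.
- Otherwise, let $L=1$, $m=2^{j(e)}$ and $D^e=C^e$, and let $e^*$ be any negative cell of $C^e$.

In both cases $\sigma(B(e))=L^2m$ and $m\le2\lambda q^22^{j(e)}$.

We claim that $\bar T'-\bar T=\sum_eg_eD^e$. The block $B(e)$ is the disjoint union of the atom of $e$ and the blocks $B(d)$ with $d^*=e$. So at a representative $e\notin F$, the right side equals $g_e-\sum_{d^*=e}g_d=\bar T'_e-\bar T_e$. The claim now follows from (3).

*Step 3: making the moves.* Add the terms $g_eD^e$ to $\bar T$ in any order, and write $X$ for the current matrix. By (4), $|g_e|\le6\epsilon\lambda q^22^{j(e)}$. So a cell of $F$ of scale $j$ keeps weight at least $2^j/(4\lambda)$.

If $e\notin F$ represents no record, its weight changes just once, from $T(B(e))$ to $T'(B(e))$.

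If $e\notin F$ represents a record, then $B(e)$ is a record and $T(B(e))/q^2\le\bar T_e\le T(B(e))$. Every move touching $e$ satisfies (4) with $w=T(B(e))$. Hence $X_e$ stays within a factor 2 of $\bar T_e$. Moreover, $|g_e|\le3\sqrt{T(B(e))\,\sigma(B(e))}/K$.

Thus all intermediate matrices are tables, and in both cases the move $g_eD^e$ satisfies
$$\big|\sqrt{X_e+g_e}-\sqrt{X_e}\big|\le5qL\sqrt m/K\le Z_1^{-a}\min\{1,L/c\}\sqrt m,$$
where we used $L,c\le l^*$. The bounds above also give $X_e\le Z_1m$ and $X_{e^*}\ge m/Z_1$, and weight at least $2^Lm/Z_1$ on the other cells of $D^e$. So case 2 applies. In total, $|p(T)-p(T')|\le3q^2/Z_1\le1/Z$. ∎

### 3.2 Randomized and Quantum Communication Complexity Upper Bound

A task has *cost* $K$ if it can be done with $O(K)$ qubits and also with $O(K^2)$ classical bits, with the result known to both players. Costs add under sequential composition. A protocol aborts if it exceeds its budget. Let $T$ be the type of the input.

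**Lemma 3.5.** The input and the public coins determine a hierarchy that fits $T$ with probability at least $0.98$. For any finite nonempty set $\mathcal G$ of scales, the players can learn all $\mathcal P_j$ with $j\in\mathcal G$, with error $0.01$, using $q^{O(1)}\log(2|\mathcal G|)$ bits.

**Lemma 3.6.** Suppose that $\mathcal H$ fits $T$ and the players know $\mathcal P_j,\dots,\mathcal P_{j+K}$. At cost $q^{O(1)}K$ and with error $1/(200q)$, they can find, for every block $B$ of scale $j$ and depth at most $K$, an interval of length at most $\sqrt{\sigma(B)}/(2K)$ that contains $\sqrt{T(B)}$.

Lemma 3.6 is proved in Appendix B.

*Proof of Theorem 3.2.* The players exchange histograms and learn the whole hierarchy. The latter takes $q^{O(1)}\log j_{\max}\le q^{O(1)}+\log^2j_{\max}\le q^{O(1)}+O(\log n)$ bits. They apply Lemma 3.6 with $K=m^*(f)$ at each scale that occurs.

They then output $f(T')$ for any $T'$ in the domain that has the right margins, vanishes on the void cells and agrees with all the intervals. With probability at least $0.96$, the table $T$ qualifies and every qualifying $T'$ is $K$-close to $(T,\mathcal H)$. In that case $f(T')=f(T)$. ∎

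*Proof of Lemma 3.5.* Give the coordinates independent uniform labels in $[0,1)$. Let $\mathcal P_j$ consist of the components of the graph of cells that contain a label below $2^{-j}$. The least label in a nonempty cell $e$ lies in $[1/(\lambda T_e),\lambda/T_e]$ except with probability $1/\lambda+e^{-\lambda}$. If this holds for all nonempty cells, the hierarchy fits $T$.

To find one $\mathcal P_j$, give each coordinate with label below $2^{-j}$ a random vector in $\mathbb F_2^{2q+2}$. For each symbol, its owner announces the sum of the vectors at the coordinates holding that symbol. Adding these sums over $U\subseteq V$ leaves exactly the coordinates with one end in $U$. So with probability at least $3/4$, the sets with sum zero are precisely the unions of parts.

For each pair of vertices, the players search for the last $j\in\mathcal G$ at which the pair lies in one part. Binary search with comparisons of error at most $1/4$ achieves error $\delta$ with $O(\log(|\mathcal G|/\delta))$ comparisons [FRPU94]. Take $\delta=1/(200q^2)$. ∎

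## 4 Quadratic Equivalence Independent of the Input Length

Fix the margins and a $c$-bounded function $p$, and put $\eta=1/(20q)$.

**Definition 4.1.** Let $0\le s\le t\le j_{\max}$ be integers. Tables $X,Y$ are *$[s,t]$-related* through a partition $\mathcal P$ of $V$ if:

1. each part is $2^s$-connected in both tables;
2. the tables agree on all cells joining different parts;
3. $\sum_e|X_e-Y_e|\le2^t$.

The interval $[s,t]$ is *sensitive* if some such pair has $|p(X)-p(Y)|>\eta$.

**Lemma 4.2.** Some set $\Sigma$ of $2^{O(c+q\log q)}$ integers in $[0,j_{\max}]$ meets every sensitive interval.

*Proof of Theorem 1.3.* The players exchange histograms using $\mathrm{hist}(f)$ bits. Take $c=c(f)$, take $p$ as in (1), and add $0$ and $j_{\max}$ to the set $\Sigma$ of Lemma 4.2. Choose an integer $K$ with $q^bc\le K\le q^{O(1)}c$ so large that
$$\zeta:=\lambda q^22^{-K}\le\frac1{4\lambda K^2}.$$
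Let $\mathcal G$ be the set of nonnegative integers within distance $D=20qK$ of $\Sigma$.

*The protocol.* The players learn the hierarchy $\mathcal H$ on $\mathcal G$ by Lemma 3.5. They apply Lemma 3.6 at each scale $j$ that occurs and has $\{j,\dots,j+K\}\subseteq\mathcal G$. They output $f(T')$ for any $T'$ in the domain such that:

- $T'$ has the right margins and agrees with all the intervals found;
- some hierarchy $\mathcal H'$ fits $T'$ and agrees with $\mathcal H$ on $\mathcal G$.

The cost is $q^{O(1)}c$. With probability at least $0.96$ no step fails, and then $T$ itself qualifies. It remains to show that every qualifying $T'$ then has $|p(T)-p(T')|<2/3$.

*Windows.* At most $4q$ scales occur in $\mathcal H$ or $\mathcal H'$. For consecutive $\alpha<\beta$ in $\Sigma$ with $\beta-\alpha>2D$, we can therefore choose integers
$$s\in[\alpha+K,\ \alpha+D-K],\qquad t\in[\beta-D+K,\ \beta-K]$$
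at distance more than $K$ from all these scales. Call $[s,t]$ a *window*. A window misses $\Sigma$, so it is not sensitive.

Since $s,t\in\mathcal G$, the same cells have their scale in a given window under both hierarchies. Every scale $j$ outside the windows has $\{j,\dots,j+K\}\subseteq\mathcal G$. So the cells of that scale are the same in both hierarchies, and its blocks were estimated. The void cells also agree.

Let $F'$ be a skeleton of $(T',\mathcal H')$. Form $F$ by replacing its cells in the windows with those of a skeleton of $(T,\mathcal H)$. Every part in $\mathcal H$ spans a subtree of $F$, so the cycles $C^e$ and identity (3) are available for $F$. Below, $j(e)$ refers to $\mathcal H$.

*Repairing $T'$.* Start from $T'$ and treat the windows from highest to lowest. To treat a window, add $\sum(T_e-T'_e)C^e$, summed over its cells $e\notin F$. At any stage, let the *target* of a cell $e$ be $T_e$ if it lies in a treated window, and $T'_e$ otherwise.

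Cells outside $F$ equal their targets, as do cells in untreated windows. For any other cell $e$, apply (3) to the difference between the current matrix and the table supplying the target of $e$. The deviation at $e$ is a sum of at most $q^2$ terms $\pm(T_d-T'_d)$. For each such $d$, an endpoint of a window lies above $j(d)$ and below $j(e)$. Hence $T_d,T'_d\le\lambda2^{j(e)-K}$, and
$$\text{every non-void cell $e$ is within }\zeta2^{j(e)}\text{ of its target.}\tag{5}$$
In particular, every $e\in F$ outside the untreated windows has weight at least $2^{j(e)}/(2\lambda)$. So all intermediate matrices are tables.

Let $X$ and $Y$ be the tables before and after treating $[s,t]$. They differ only inside the parts of $\mathcal P_s$, by at most $2q^3\lambda2^{t-K}\le2^t$ in total. These parts are $2^s$-connected in $Y$ by $F$. They are $2^s$-connected in $X$ by the cells of $F'$ in the window and the cells of $F$ above it. So $X,Y$ are $[s,t]$-related, and $|p(X)-p(Y)|\le\eta$. At most $2q$ windows contain cells, so the final table $T''$ satisfies $|p(T')-p(T'')|\le1/10$.

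Now let $B$ be a block of scale $j$ and depth at most $K$. By (5), $\sqrt{T''(B)}$ is within $2^{j/2}/(2K)$ of $\sqrt{T(B)}$ if $j$ lies in a window, and of $\sqrt{T'(B)}$ otherwise. In the second case, $\sqrt{T'(B)}$ is within $\sqrt{\sigma(B)}/(2K)$ of $\sqrt{T(B)}$. Hence $T''$ is $K$-close to $(T,\mathcal H)$. Lemma 3.3 gives $|p(T)-p(T'')|\le1/2$, and so $|p(T)-p(T')|\le0.6$. ∎

*Proof of Lemma 4.2.* We first prove the following claim, for a large absolute constant $b'$.

**Claim.** Let $Z\ge q$, let $X,Y$ be $[s,t]$-related through $\mathcal P$, and put $D=M_X-M_Y$. Let $W$ be a table in which each part of $\mathcal P$ is $w$-connected, where $w\ge Z^{b'}2^t$. Then $\|D^*M_W\|\le\sqrt{6/Z}$ and $\|DM_W^*\|\le\sqrt{6/Z}$.

In each column, $X-Y$ sums to zero and is supported on rows in the part of that column. So there are strings $x,x',y$ such that $(x,y)$ has type $X$, $(x',y)$ has type $Y$, and $x$ differs from $x'$ in at most $2^t$ coordinates, each time within one part. Let $S$ be the type of $(x,x')$, and permute the triple uniformly at random. For a real unit vector $v$ and $u=M_Wv$, Jensen's inequality gives
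$$\|D^*u\|^2\le\mathbb E\,(u(x)-u(x'))^2=2\langle u,u-M_Su\rangle\le2\|M_W-M_SM_W\|.$$

We have $M_SM_W=\mathbb E\,M_{W'}$ for a random table $W'$. It is obtained from $W$ by moving, in each row, a uniformly random set of prescribed size at most $2^t$ to other rows of the same part. The coordinates keep their columns.

If the row of $e$ loses coordinates, its sum is at least $\max\{w,W_e\}$. So the expected number leaving $e$ is at most $Z^{-b'}\min\{w,W_e\}$.

Fix a hierarchy fitting $W$, which exists by Lemma 3.5. Suppose that a coordinate can move from $e$ to $d$. Then each of these two cells has its ends joined by a path of cells of weight at least $\min\{w,W_e\}>0$. So neither is void, and the scale $j$ of each satisfies $2\lambda2^j\ge\min\{w,W_e\}$. It follows that $W'$ vanishes on the void cells, and that every other cell satisfies
$$\mathbb E|W'_e-W_e|\le2\lambda qZ^{-b'}2^{j(e)}.$$

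Put $K=\lceil Z^b\rceil$. For large $b'$, Markov's inequality shows that with probability at least $1-1/Z$, all non-void cells satisfy $|W'_e-W_e|\le2^{j(e)}/(qK)^2$. Then $W'$ is $K$-close to $W$. Applying Lemma 3.3 to all the 1-bounded functions $T\mapsto\langle u',M_Tv'\rangle$ gives $\|M_W-M_{W'}\|\le1/Z$ in this event. Therefore $\|M_W-M_SM_W\|\le3/Z$. This proves the first bound of the claim. Exchanging the players proves the second.

Now put $N=\lceil4\cdot2^c/\eta\rceil$, $Z=24N^4$ and $r=\lceil b'\log Z\rceil$. Suppose there are $(2q)^{2q}rN$ pairwise disjoint sensitive intervals. At least $rN$ of them use the same partition. Keeping every $r$-th of these leaves $N$ intervals at pairwise distance at least $r$.

Order their witnesses so that $p(X_i)-p(Y_i)>\eta$, and put $D_i=M_{X_i}-M_{Y_i}$. Then $\|D_i\|\le2$, and the claim gives $\|D_i^*D_k\|,\|D_iD_k^*\|\le N^{-2}$ for $i\ne k$. The Cotlar–Stein lemma [Ste93, Chapter VII] states that
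$$\Big\|\sum_iD_i\Big\|\le\max_i\sum_k\max\{\|D_i^*D_k\|,\|D_iD_k^*\|\}^{1/2},$$
and the right side is at most 3. By (2), $N\eta\le3\cdot2^c$, a contradiction.

Finally, a finite family of intervals can be pierced by as many points as there are intervals in its largest disjoint subfamily. ∎

## 5 Conclusion

Over a fixed alphabet, any superquadratic quantum advantage for a PI function comes from the histograms. After they are exchanged, the quantum complexity is $\Theta(c(f))$ and the randomized complexity is $O(c(f)^2)$. Two questions remain open.

- *The exponent of the alphabet size.* Is $R(f)\le q\,Q(f)^2\log^{O(1)}q$ for fixed histograms? Our exponent is a large constant.
- *Protocols without entanglement.* Does their complexity also have a characterization up to constant factors?

## Appendix A: Moving along One Cycle

We use the following degree bound.

**Fact A.1** [NW99]. Let $0\le s<s'\le N/2$ be integers. Suppose that a real polynomial maps $\{0,\dots,N\}$ into $[0,1]$, is at most $1/3$ at one of $s,s'$, and is at least $2/3$ at the other. Then its degree is $\Omega\big(\sqrt{N/(s'-s)}+\sqrt{s(N-s)}/(s'-s)\big)$, and hence $\Omega\big(\sqrt N/(\sqrt{s'}-\sqrt s)\big)$.

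**Lemma A.2.** Let $p$ be $c$-bounded, and let $C$ be a signed cycle with $C_e=1$ and $C_{e^*}=-1$. Let $0\le s\le N$ and $k\ge q^{44}$ be integers. Suppose that the table $X$ has $X_e\ge s$, $X_{e^*}\ge N-s$, and weight at least $2kN$ on the other cells of $C$. Then for $0<\eta<1$, the function $h\mapsto p(X+(h-s)C)$ on $\{0,\dots,N\}$ is within $\eta$ of a polynomial of degree at most $4(c+\log(2/\eta))/\log k$.

*Proof of Lemma 3.4.* We apply Lemma A.2 with $\eta=1/(4Z)$.

In case 1, take $N=X_e+X_{e^*}$, $s=X_e$ and $k=\lfloor2^L/(4Z^2)\rfloor$. For large $a$ the degree is less than 1, so $|p(X)-p(Y)|\le2\eta$.

In case 2, put $\delta=Z^{-a}\min\{1,L/c\}$. We may assume $g\ne0$, and then $1\le|g|\le3\delta Zm$. Take
$$N=4\lfloor m/Z^{50}\rfloor,\qquad k=\lceil2^LZ^{44}\rceil,\qquad s=\min\{X_e,N/4\},\qquad s'=s+g.$$
For large $a$ we have $N\ge m/Z^{50}$ and $|g|\le N/4$. So $0\le s'\le N/2$, and the hypotheses of Lemma A.2 hold.

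The quantity $|\sqrt s-\sqrt{s'}|$ is at most $\delta\sqrt m$ if $s=X_e$, and at most $2|g|/\sqrt N$ otherwise. In both cases it is at most $Z^{O(1)}\delta\sqrt N$, with an exponent independent of $a$.

Suppose that $|p(X)-p(Y)|>1/Z$. The approximating polynomial has degree $O((c+\log Z)/L)$. It takes values in $[-2,2]$ on $\{0,\dots,N\}$, and its values at $s$ and $s'$ differ by at least $1/(2Z)$. Compose it with a rescaled binomial tail polynomial of degree $O(Z^2)$ to meet the conditions of Fact A.1. This gives
$$Z^2(c+\log Z)/L\ge Z^{-O(1)}/\delta\ge Z^{a-O(1)}c/L,$$
which is false for large $a$. ∎

*Proof of Lemma A.2.* Consider formal combinations $\alpha=\sum\alpha_T[T]$ of tables with common margins, over arbitrary finite alphabets. Put $\|\alpha\|=\|\sum\alpha_TM_T\|$ and $[T][T']=[T+T']$.

Suppose that for each $T$ we have a distribution on pairs of type $T$, whose two marginal distributions do not depend on $T$. Let $N_T$ be its conditional expectation operator. With $u^\pi(x)=u(x^\pi)$, we have $\langle u,M_Tv\rangle=\mathbb E_\pi\langle u^\pi,N_Tv^\pi\rangle$ and $\mathbb E_\pi\|u^\pi\|^2=\|u\|^2$. By Cauchy–Schwarz,
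$$\|\alpha\|\le\Big\|\sum\alpha_TN_T\Big\|.\tag{6}$$
Concatenating independent pairs now gives $\|\alpha\beta\|\le\|\alpha\|\|\beta\|$.

*One path.* Let $i$ and $i^*$ be the rows of $e$ and $e^*$. Deleting $e,e^*$ from the cycle leaves a path from $i^*$ to $i$, and a disjoint path between the two columns. Let $\Pi$ be the 0/1 table of the first path, $C'$ the restriction of $C$ to it, and $\star$ a new column. Identifying a cell with its unit table, define
$$S_0=\Pi+(i^*,\star),\qquad S_1=\Pi+C'+(i,\star),\qquad S=\Pi+(\text{the path's cell at }i^*).$$
If $i=i^*$, put $S=0$. We claim that
$$\alpha_z=[S]^{k-1}\big((1-z)[S_0]+z[S_1]\big)$$
has norm at most 1 for all complex $|z|\le k^{1/4}$. This is immediate if $i=i^*$, so assume otherwise. Then the three tables have equal row sums.

Let $\rho$ be the norm of $M_S$ on mean-zero functions. We first show that $1-\rho\ge1/(32q^4)$. Assume $\rho>0$, and take real unit mean-zero $u,v$ with $\langle u,M_Sv\rangle=\rho$. Fix $(x,y)$ of type $S$, with its $r\le2q$ coordinates ordered along the path. The functions $U(\pi)=u(x^\pi)$ and $U'(\pi)=v(y^\pi)$ on the symmetric group satisfy $\|U-U'\|^2=2-2\rho$.

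Each adjacent transposition fixes $x$ or $y$, so translation by it moves $U$ by at most $2\|U-U'\|$. Every permutation is a product of at most $r^2/2$ adjacent transpositions. The average of all translates of $U$ is zero, so $1\le r^2\|U-U'\|$. This gives the bound on $\rho$.

Now apply (6) to strings made of $k$ independent segments. One uniformly chosen segment has type $S_0$ or $S_1$, and the others have type $S$. Conditioned on that choice, the transpose of the resulting operator is a tensor product of $k-1$ copies of $M_S^{\mathsf T}$ and one copy of $(1-z)M_{S_0}^{\mathsf T}+zM_{S_1}^{\mathsf T}$.

Each factor fixes constants and preserves mean zero. So the Efron–Stein components of a function of Alice's segments have orthogonal images. Averaged over the chosen segment, the squared norm of a component of order $d\ge1$ is multiplied by at most
$$\rho^{2d}+\frac dk\rho^{2(d-1)}(1+2|z|)^2\le\rho^2+\frac9{\sqrt k\,(1-\rho^2)}\le1.$$
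This proves the claim.

*Gluing.* Build $\beta_{z'}$ in the same way from the second path, with a new row $\star$. Glue a term $A+(u,\star)$ of $\alpha_z$ and a term $B+(\star,v)$ of $\beta_{z'}$ into the table $A+B+(u,v)$. Extend this bilinearly to obtain a combination $\Gamma(z,z')$.

Let $D_A$ be the diagonal table of the column sums of $A$, and $D_B$ that of the row sums of $B$. They do not depend on the chosen terms. Since the two paths are disjoint,
$$M_{A+B+(u,v)}=M_{A+(u,\star)+D_B}\;M_{B+(\star,v)+D_A}.$$
Here the intermediate string equals $y$ on the coordinates of $A$, equals $x$ on those of $B$, and equals $\star$ on the remaining one. Hence $\|\Gamma(z,z')\|\le\|\alpha_z\|\|\beta_{z'}\|$.

Also, $\Gamma(0,0)=[G]$ and $\Gamma(1,1)=[G+C]$ for a table $G$ supported on the cycle. It has $G_e=0$, $G_{e^*}=1$, and all other entries at most $2k-1$.

*The polynomial.* By hypothesis, $X_0=X-NG-sC$ is a table. Apply $p$ linearly to $[X_0]\prod_{h=1}^N\Gamma(z_h,z_h)$ to obtain a real polynomial $P(z_1,\dots,z_N)$. On a Boolean input of Hamming weight $h$, it equals $p(X+(h-s)C)$.

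By (2), $|P|\le2^c$ on the polydisc of radius $k^{1/4}$. By Cauchy's estimate, its homogeneous part of degree $d$ is at most $2^ck^{-d/4}$ in absolute value on the Boolean cube. Discarding all degrees above $4(c+\log(2/\eta))/\log k$ therefore changes $P$ by at most $\eta$ there. Symmetrization gives the required univariate polynomial. ∎

## Appendix B: Estimating the Blocks

An estimate with bounded error can be given error probability $\delta$ by taking the median of $O(\log(1/\delta))$ runs. We also use *halving*. Suppose that each of several rounds halves the error of an estimate, and that their cost bounds grow geometrically. Repeat the $i$-th round from the end $O(i)$ times. The overall error probability is then bounded, and the total cost is within a constant factor of the bound for the last round.

### B.1 Tests of Variable Length

A *test* is a finite public-coin protocol in which the players send bits alternately. Depending on the coins and the transcript, it may stop at any time and accept or reject.

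**Lemma B.1.** Suppose that a test accepts with probability $\mu$. The players know $\bar\mu\in(0,1]$ with $\mu\le\bar\mu$. They also know positive bounds $\tau_i\ge\Pr[\text{at least $i$ bits are sent}]$, with $\tau_1=1$. Put $v=\sum_i\sqrt{\tau_i}$. For $0<\Delta\le\bar\mu$, they can estimate $\mu$ within $\Delta$, with bounded error, at cost $v\sqrt{\bar\mu}/\Delta$.

*Proof.* Classically, $O(\bar\mu/\Delta^2)$ runs suffice, and each has expected length at most $v$. We turn to the quantum protocol.

*A network.* Let the coins be uniform on $\Omega$. For each $\omega\in\Omega$, take a path with a root, one vertex for each bit sent, and an extra *terminal* vertex if the test accepts. Give these vertices masses $\pi$ equal to $1/|\Omega|$ times
$$1\ \text{ at the root},\qquad\frac1{v\sqrt{\tau_i}}\ \text{ at bit }i,\qquad\frac1{\bar\mu}\ \text{ at the terminal}.$$
The total mass is at most 3. Join the roots by an expander of bounded degree and constant spectral gap. Give each edge $uu'$ the conductance $\kappa_{uu'}=\min\{\pi_u,\pi_{u'}\}$. Orient the edges and define
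$$(Az)_{uu'}=\sqrt{\kappa_{uu'}}\,\big(z_u/\sqrt{\pi_u}-z_{u'}/\sqrt{\pi_{u'}}\big).$$

Consider the electrical flow $\varphi$ that sends $\mu/(\bar\mu|\Omega|)$ out of each root and $1/(\bar\mu|\Omega|)$ into each terminal. Each path has resistance at most $2|\Omega|(1+v^2+\bar\mu)$, so the paths contribute $O(v^2/\bar\mu)$ to its energy. The demands on the expander sum to zero and have squared norm at most $1/(\bar\mu|\Omega|)$, so the expander contributes $O(1/\bar\mu)$. Thus $g=\varphi/\sqrt\kappa$ satisfies $\|g\|=O(1/\gamma)$, where $\gamma=\sqrt{\bar\mu}/v$.

For a guess $\theta\in[0,\bar\mu]$, let $G$ be diagonal with entries 1 at terminals, $-\theta/\bar\mu$ at roots and 0 elsewhere. Let $\psi$ be the uniform unit vector on the roots, and put
$$H=\begin{pmatrix}\gamma G&A^*\\A&0\end{pmatrix},\qquad\phi=\begin{pmatrix}\sqrt\pi\\\gamma g\end{pmatrix}.$$
We have $A\sqrt\pi=0$. The vector $A^*g$ equals $(\mu/\bar\mu)\sqrt\pi$ at roots, $-\sqrt\pi$ at terminals and 0 elsewhere. Therefore, for an absolute constant $W$,
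$$H\phi=\delta\psi\quad\text{with}\quad\delta=\frac{\mu-\theta}{v\sqrt{\bar\mu}},\qquad\langle\psi,\phi\rangle=1,\qquad\|\phi\|\le W.$$

Let $\Pi_\rho$ be the spectral projector of $H$ for $[-\rho,\rho]$. Then
$$1\le W\|\Pi_\rho\psi\|+|\delta|/\rho,\qquad|\delta|\,\|\Pi_{3\rho}\psi\|\le3\rho W.$$
If $|\delta|\le\rho/2$, then $\|\Pi_\rho\psi\|\ge1/(2W)$. If $|\delta|\ge12W^2\rho$, then $\|\Pi_{3\rho}\psi\|\le1/(4W)$. So $O(1)$ measurements of $H$ on $\psi$, to precision $\rho/2$, distinguish these cases.

*Implementation.* Each player stores a copy of the name of a vertex or edge. On a path, the name consists of $\omega$, the position and the transcript so far. The state $\psi$ is independent of the inputs and is shared in advance.

The matrix $H$ is a diagonal matrix plus $O(1)$ weighted matchings, chosen by an edge colouring that is independent of the inputs. Its entries lie in $[-1,1]$ and are determined by the names. Passing to the partner in a matching is local, except that one transcript bit may have to be appended or erased. For this the speaker computes the bit and sends it, both players XOR it into the transcript, and it is returned and uncomputed. Both players send a qubit, so the speaker may be in superposition.

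Write each term of $H$ as $DP$, where $P$ is a permutation matrix with $P^2=I$ and $D$ is a real diagonal matrix commuting with $P$. The term is the upper left block of the Hermitian unitary
$$\begin{pmatrix}DP&\sqrt{I-D^2}\,P\\\sqrt{I-D^2}\,P&-DP\end{pmatrix}.$$
Selecting a term in uniform superposition gives a Hermitian unitary $U$ whose upper left block is $H/C$, for a constant $C$. Alice holds its $O(1)$ ancilla qubits, and a controlled application uses $O(1)$ qubits of communication.

The product of $U$ with Alice's reflection about the initial ancilla state has eigenphases $\pm\arccos(E/C)$ for each eigenvalue $E$ of $H$ [LC19]. Phase estimation therefore measures $H$ to precision $\rho/2$ with $O(1/\rho)$ qubits.

Given an estimate of $\mu$ with error $2\Delta$, test $O(1)$ guesses $\theta$ spaced $\Delta/(24W^2)$ apart. This reduces the error to $\Delta$ with $O(v\sqrt{\bar\mu}/\Delta)$ qubits. Halving completes the proof. ∎

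### B.2 Proof of Lemma 3.6

Fix a cell of scale $j$. As $l$ runs from 1 to $K$, the pair of parts of $\mathcal P_{j+l}$ containing its row and column takes at most $2q$ values. Let $(I_h,J_h)$ be the $h$-th value, $l_h$ the depth at which it first occurs, and $A_h$ the corresponding block of depth $l_h$. Since $\sigma$ is nondecreasing in the depth, it suffices to estimate the blocks $A_h$.

*The events.* Let $\partial_h$ be the set of coordinates whose cell has exactly one end in $I_h$ or exactly one end in $J_h$. Put $r_h=2^{-j-l_h}/\Lambda$, where $\Lambda\in[4\lambda q^3,8\lambda q^3]$ is a power of two. Since the hierarchy fits, $|\partial_h|r_h\le1/(4q)$.

Give the coordinates fresh uniform labels $\xi_t\in[0,1)$. Let $E_h$ be the event that some coordinate $t$ satisfies both conditions below:

- its cell lies in $A_h$, and $\xi_t<r_1$;
- for each $i\le h$, no other coordinate of $\partial_i$ has its label in the dyadic interval of length $r_i$ containing $\xi_t$.

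Such a $t$ is unique, and $E_1\supseteq E_2\supseteq\cdots$. Let $\nu_h$ be the probability that, for each $i\le h$, no coordinate of $\partial_i$ has a label below $r_i$. Then $\nu_h\ge1/2$, and independence gives
$$\mu_h:=\Pr[E_h]=T(A_h)\,\frac{r_1}{1-r_1}\,\nu_h.\tag{7}$$

The event defining $\nu_h$ says that $\{t:\xi_t<r_i,\ x_t\in U\}=\{t:\xi_t<r_i,\ y_t\in U\}$ for all $i\le h$ and $U\in\{I_i,J_i\}$. Comparing one random parity accepts with probability $(1+\nu_h)/2$. So Lemma B.1 estimates $\nu_h$ within $\epsilon$ at cost $1/\epsilon$.

*A one-sided test.* For $l\ge l_h$, we give an $O(l)$-bit test that always accepts on $E_h$ and has acceptance probability at most $\mu_h+2^{-l}$.

Divide $[0,r_1)$ into $2^{3l}$ equal buckets. For $U\subseteq V$, let the vectors $\alpha_U$ and $\beta_U$ count, in each bucket, the coordinates with $x_t\in U$ and with $y_t\in U$ respectively. Consider the following condition. There is a bucket $z$ such that, for each $i\le h$,
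$$\alpha_{I_i}=\beta_{I_i}+\mathbf 1_z\quad\text{and}\quad\alpha_{J_i}=\beta_{J_i}-\mathbf 1_z\tag{8}$$
hold on the dyadic interval of length $r_i$ containing $z$.

The event $E_h$ implies this condition. The converse holds unless two coordinates of $\bigcup_{i\le h}\partial_i$ share a bucket. That union has at most $2^l/(4r_1)$ elements, so a collision has probability at most $2^{-l}/32$.

Alice sends a $(4l+2)$-bit random hash of $\alpha_{I_1}$. Bob compares it with the hashes of all the vectors $\beta_{I_1}+\mathbf 1_z$. They reject if none matches and accept if several match. Otherwise Bob sends the matching $z$, and they check all of (8) with one $(l+2)$-bit hash. Hashing errs with probability at most $2^{-l}/2$, and it never causes a false rejection.

*Estimating $\mu_h$ from upper bounds.* Put $\bar\mu_0=1$. Suppose that bounds $\bar\mu_i\ge\mu_i$ are known for $1\le i<h$, together with a positive $\bar\mu$ satisfying $\mu_h\le\bar\mu\le\bar\mu_{h-1}\le1$. Define
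$$v_h=1+\sum_{1\le i<h}l_{i+1}\sqrt{\bar\mu_i}.$$
We show that $\mu_h$ can be estimated within $\Delta\le\bar\mu$ at cost $O(v_h\sqrt{\bar\mu}/\Delta)$.

In stage $s=0,1,\dots$, run the test with $l=2^s$ for $E_{h(s)}$, where $h(s)=\max\{i\le h:l_i\le2^s\}$. Use the same labels in all stages, and stop at the first rejection. The probability $P_s$ of passing stages $0,\dots,s$ satisfies
$$\mu_h\le P_s\le\mu_{h(s)}+2^{-2^s}.$$
If $h(s)=i<h$, then $2^s<l_{i+1}$. Summing geometric series shows that the test truncated after stage $s$ has parameter $v=O(v_h+2^s\sqrt{\bar\mu})$ in Lemma B.1. It uses only finitely many random bits.

Let $s_0$ be the least integer with $2^{s_0}\ge\max\{l_h,\log(1/\bar\mu)\}$. Then $2^{s_0}\sqrt{\bar\mu}=O(v_h)$ and $P_{s_0}\le2\bar\mu$. Moreover,
$$\mu_h=P_{s_0}-\sum_{k\ge1}d_k,\qquad d_k=P_{s_0+k-1}-P_{s_0+k}\le2\bar\mu\,2^{-2^{k-1}}.$$
Here $d_k$ is the acceptance probability of the test truncated after stage $s_0+k$, with the answer of that stage reversed.

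Estimate $P_{s_0}$ within $\Delta/2$. Estimate $d_k$ within $\Delta2^{-k-1}$ with error probability $2^{-k}/100$, or use 0 if its upper bound is already below this accuracy. By Lemma B.1, the total cost is
$$O\Big(\frac{v_h\sqrt{\bar\mu}}\Delta\Big)\Big(1+\sum_{k\ge1}k\,4^k\,2^{-2^{k-2}}\Big)=O\Big(\frac{v_h\sqrt{\bar\mu}}\Delta\Big).$$

*Obtaining the upper bounds.* Let $\epsilon=1/(q^{a'}K)$ for a large constant $a'$, and treat $h=1,2,\dots$ in order. Suppose that $y\ge0$ estimates $\sqrt{\mu_h}$ within $2\delta$. Put $\bar\mu=\min\{(y+2\delta)^2,\bar\mu_{h-1}\}$.

If $\sqrt{\bar\mu}\le\delta$, then 0 estimates $\sqrt{\mu_h}$ within $\delta$. Otherwise, estimate $\mu_h$ within
$$\Delta=\delta\sqrt{\bar\mu}/5\le\delta\max\{\sqrt{\mu_h},\delta\}.$$
This determines $\sqrt{\mu_h}$ within $\delta$ at cost $O(v_h/\delta)$. By halving, we obtain $\sqrt{\mu_h}$ within $\epsilon v_h$ at cost $O(1/\epsilon)$. It supplies a positive $\bar\mu_h\le1$ with $\sqrt{\mu_h}\le\sqrt{\bar\mu_h}\le\sqrt{\mu_h}+2\epsilon v_h$.

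It follows that $v_{h+1}\le(1+2\epsilon K)v_h+l_{h+1}\sqrt{\mu_h}$. As a set of cells, $A_i$ is also the block of depth $l_{i+1}-1$, and $\mu_i\le T(A_i)2^{-j}$. Since $h\le2q$,
$$v_h\le2\Big(1+\sum_{1\le i<h}l_{i+1}\sqrt{\mu_i}\Big)\le8q\sqrt{\sigma(A_h)/2^j}.$$

By (7), the estimates of $\sqrt{\mu_h}$ and $\nu_h$ place $\sqrt{T(A_h)}$ in a known interval of length
$$O(\epsilon v_h/\sqrt{r_1})=O\big(\epsilon q\sqrt{\Lambda\,\sigma(A_h)}\big).$$
For large $a'$, this is at most $\sqrt{\sigma(A_h)}/(2K)$. There are at most $4q^3$ estimates over all cells. Reducing the error probability of each to $1/(800q^4)$ keeps the total cost at $q^{O(1)}K$. ∎
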